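# A short proof of the theory–model correspondence for type theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uemura proved that, for every type theory presented as a category with representable maps, the internal language 2-functor has a left biadjoint and restricts to a biequivalence between democratic models and theories. We prove this theorem in full, including non-invertible 2-cells, using only the Yoneda lemma, adjunctions and pasting of pullbacks. We regard a model as a diagram of theories indexed by its contexts. Preservation of pushforwards then says exactly that extending a context freely adjoins a constant to its theory.

## 1. The theorem

We use the definitions of Uemura [7], which build on natural models [1] and democratic categories with families [4]. "Lex" means finite-limit-preserving. For a small category $C$, we write $y:C\to\widehat C$ for the Yoneda embedding into presheaves. The unique arrow from $\Gamma$ to a chosen terminal object is $!_\Gamma$.

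A **type theory** is a small category $T$ with finite limits and a class of arrows, called *representable*. The class contains the identities and is closed under composition and pullback. For each representable $f:A\to B$, the pullback functor $f^*:T/B\to T/A$ is required to have a right adjoint $f_*$, the *pushforward*. We fix $T$ throughout.

A **theory** is a lex functor $T\to\mathbf{Set}$. Theories and natural transformations form a category $\mathbf{Th}$, which we also regard as a 2-category with only identity 2-cells.

Let $C$ be a small category with a chosen terminal object $1$, and let $M:T\to\widehat C$ be lex. Let $f:A\to B$ be representable and let $b\in MB(\Gamma)$. An **extension** of $b$ along $f$ is a triple $(\Gamma',\pi,a)$ for which

$$
\begin{array}{ccc}
y\Gamma' & \xrightarrow{\ a\ } & MA\\
{\scriptstyle y\pi}\downarrow & & \downarrow{\scriptstyle Mf}\\
y\Gamma & \xrightarrow{\ b\ } & MB
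\end{array}
\tag{1}
$$

is a pullback. Extensions are unique up to unique isomorphism. The pair $(C,M)$, or simply $M$, is a **model** if:

- **(M1)** all extensions along representable arrows exist;
- **(M2)** for each representable $f:A\to B$ and each $X\in T/A$, the canonical map $M(f_*X)\to(Mf)_*MX$ is invertible.

A **morphism** $(C,M)\to(D,N)$ is a functor $F:C\to D$ together with maps $F_X:MX(\Gamma)\to NX(F\Gamma)$, natural in $X$ and $\Gamma$. It must preserve terminal objects and extensions. The latter means that, in the situation (1), $(F\Gamma',F\pi,F_Aa)$ is an extension of $F_Bb$ along $f$.

A **2-cell** $F\Rightarrow G$ is a natural transformation $\sigma$, not assumed invertible, such that $F_X(x)=G_X(x)\cdot\sigma_\Gamma$ for all $x\in MX(\Gamma)$. This defines the 2-category $\mathbf{Mod}$.

The **contextual** objects of a model form the smallest class that contains all terminal objects and contains $\Gamma'$ whenever it contains $\Gamma$ in (1). This class is closed under isomorphism. A model is **democratic** if all its objects are contextual. The democratic models span a full sub-2-category $\mathbf{Mod}^{\mathrm{dem}}$.

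The **internal language** of $M$ is the theory $LM:X\mapsto MX(1)$. A morphism $F$ induces $LF:MX(1)\to NX(F1)\cong NX(1)$. Morphisms joined by a 2-cell induce the same map, so $L:\mathbf{Mod}\to\mathbf{Th}$ is a 2-functor.

**Theorem** (Uemura [7, Theorems 7.20 and 7.31, Corollary 7.30, Theorem 6.10]).

1. *$L$ has a left biadjoint $S$ with invertible unit. That is, for each theory $K$ there are a model $SK$ and an isomorphism $K\cong LSK$ such that the induced functor $\mathbf{Mod}(SK,N)\to\mathbf{Th}(K,LN)$ is an equivalence for every model $N$.*
2. *$L$ restricts to a biequivalence $\mathbf{Mod}^{\mathrm{dem}}\to\mathbf{Th}$.*
3. *The restriction $M^\heartsuit$ of a model $M$ to its contextual objects is a model, and the counit $SLM\to M$ induces an equivalence $SLM\simeq M^\heartsuit$. The counit is an equivalence if and only if $M$ is democratic.*
4. *Let $I\subseteq T$ be the full subcategory of objects $\Gamma$ such that $\Gamma\to1$ is representable. With the presheaves $T(-,X)|_I$, it is a bi-initial model: its category of morphisms to any model is equivalent to the terminal category.*

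Parts 1 and 2 are the two main results of [7].

**Agreement with the original definitions.** In [7], each presheaf is replaced by its category of elements, and a map of presheaves is called representable if it then has a right adjoint. An extension of $b$ is exactly a terminal object of the comma category $(Mf\downarrow b)$. So (M1) says that each $Mf$, for $f$ representable, has a right adjoint.

Morphisms in [7] satisfy a Beck–Chevalley condition. The component at $b$ of the Beck–Chevalley transformation is the comparison from the image of an extension of $b$ to an extension of $F_Bb$. So that condition is preservation of extensions. Finally, our equation for a 2-cell says exactly that $\sigma$ lifts to the categories of elements, as required in [7].

## 2. Previous proofs and what is new

Uemura's proof [7] has five components:

- a separate proof of the bi-initial model theorem (§6.2);
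- filtered pseudo-colimits of type theories, using their commutation with finite bilimits of categories (§7.1);
- a type theory $T[K]$, built as a pseudo-colimit of slices of $T$, and its universal property (§7.2);
- auxiliary categories with representable maps that encode morphisms and 2-cells, used to identify the models of $T[K]$ (§§4.3, 7.3);
- a separate computation of the counit (§7.4).

The correspondence is developed again in Uemura's thesis [8] and by Nguyen and Uemura [6]. The latter is the most streamlined treatment I know. It first constructs the models as a compactly generated $\infty$-category, which gives the left adjoint. The analysis of that adjoint still uses initial models, slice type theories and filtered colimits. It covers $\infty$-type theories, which we do not treat, but considers only invertible 2-cells between morphisms of models.

**What is new here is the proof.** Its central step, Lemma 2, characterizes (M2) by a pullback condition in $\mathbf{Th}^{\mathrm{op}}$. One direction of this characterization constructs the syntactic model (Lemma 3). The other gives a universal property of *every* democratic model (Lemma 4), from which all four parts of the theorem follow.

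The proof needs none of the five components above. It also uses no filtered colimits, presentability or adjoint functor theorem. No result of the cited papers is assumed.

Several ideas have precedents.

- Describing the free adjunction of a constant by exponentials goes back to Lambek's functional completeness [5]. Lemma 1 is a version of this. It says that the pro-completion of $T$ preserves pushforwards, and I claim no novelty for that fact. The diagonal argument in its proof is standard and also occurs in [7, §7.2].
- Bocquet, Kaposi and Sattler [3] show that the contextual slice of a contextual model over a closed type is the free extension by an element of that type. This is an analogue of one direction of Lemma 2.
- Bidlingmaier [2] uses the opposite of a category of structured categories as a category of contexts.
- Constructing a morphism by representing presheaves, as in Lemma 4, adapts Uemura's construction of the morphism out of the bi-initial model.

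## 3. Adjoining a constant to a theory

Put $P=\mathbf{Th}^{\mathrm{op}}$, a locally small category, and identify $X\in T$ with the theory $T(X,-)$. By Yoneda, $T$ is a full subcategory of $P$, and

$$P(K,X)=K(X)\qquad(K\in P,\ X\in T).$$

Since every $K$ is lex, the inclusion $T\subseteq P$ preserves finite limits. We write $\mathrm{Hom}_Z$ for hom-sets in the slice $P/Z$.

Let $f:A\to B$ be representable, and let $\mathrm{ev}_X:f_*X\times_BA\to X$ be the counit of $f^*\dashv f_*$. A commutative square

$$
\begin{array}{ccc}
J & \xrightarrow{\ a\ } & A\\
{\scriptstyle r}\downarrow & & \downarrow{\scriptstyle f}\\
K & \xrightarrow{\ b\ } & B
\end{array}
\tag{2}
$$

in $P$ gives maps, natural in $X\in T/A$,

$$
\theta_X:\mathrm{Hom}_B(K,f_*X)\to\mathrm{Hom}_A(J,X),
\qquad u\mapsto \mathrm{ev}_X\circ\langle ur,a\rangle .
$$

**Lemma 1.** *The pullback of $f$ along any $b:K\to B$ exists in $P$. A square (2) is a pullback if and only if every $\theta_X$ is bijective.*

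*Proof.* We first show that, for each $Z\in T$, the functor

$$
(P/Z)^{\mathrm{op}}\to\mathrm{Lex}(T/Z,\mathbf{Set}),\qquad J\mapsto\mathrm{Hom}_Z(J,-)
\tag{3}
$$

is an equivalence. An object of $P/Z$ is a theory $J$ with an element of $J(Z)$. In the other direction, send a lex functor $E$ to the theory $E(Z\times-)$, with the element $1\cong E(Z)\to E(Z\times Z)$ given by the diagonal.

Starting from $J$, we recover $J$ and its element, since $\mathrm{Hom}_Z(J,Z\times X)\cong J(X)$. Starting from $E$, we obtain the functor sending $g:X\to Z$ to the fibre of $E(Z\times X)\to E(Z\times Z)$ over the distinguished element. This fibre is $E(X)$, because $X$ is the pullback in $T/Z$ of $Z\times g$ along the diagonal. These identifications are natural, so (3) is an equivalence.

The functor $\mathrm{Hom}_B(K,f_*-)$ on $T/A$ is lex, as $f_*$ is a right adjoint. By (3), it is isomorphic to $\mathrm{Hom}_A(K',-)$ for some $K'\in P/A$. Take any $a:J\to A$, and regard $J$ as lying over $B$ by $fa$. There are bijections, natural in $J\in P/A$,

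$$
\begin{aligned}
\mathrm{Hom}_B(J,K)
&\cong \mathrm{Nat}\big(\mathrm{Hom}_B(K,-),\ \mathrm{Hom}_B(J,-)\big)\\
&\cong \mathrm{Nat}\big(\mathrm{Hom}_B(K,-),\ \mathrm{Hom}_A(J,f^*-)\big)\\
&\cong \mathrm{Nat}\big(\mathrm{Hom}_B(K,f_*-),\ \mathrm{Hom}_A(J,-)\big)\\
&\cong \mathrm{Hom}_A(J,K').
\end{aligned}
$$

The first and last come from (3). The second holds because pullbacks in $T$ are pullbacks in $P$. The third takes mates under $f^*\dashv f_*$: it sends $\alpha$ to the transformation $u\mapsto\mathrm{ev}_X\circ\alpha_{f_*X}(u)$.

The composite bijection says that $K'$ is the pullback $K\times_BA$. The first three steps send $r$ to $\theta$, and the last sends $\theta$ to the comparison arrow $J\to K'$ of the square (2). Since (3) is an equivalence, this arrow is invertible if and only if $\theta$ is. ∎

The theory $K\times_BA$ is $K$ with a freely adjoined constant of sort $A$ lying over $b$. Explicitly, its value at $X\in T$ is the fibre of $K(f_*(A\times X))\to K(B)$ over $b$.

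## 4. Models as diagrams of theories

Let $C$ be a small category with a terminal object. Limits of presheaves are pointwise, so a lex functor $M:T\to\widehat C$ is the same thing as a functor $p:C\to P$, via

$$MX(\Gamma)=(p\Gamma)(X)=P(p\Gamma,X).$$

We use $(C,M)$ and $(C,p)$ interchangeably. Note that $LM=p1$. An extension (1) gives a commutative square in $P$:

$$
\begin{array}{ccc}
p\Gamma' & \xrightarrow{\ a\ } & A\\
{\scriptstyle p\pi}\downarrow & & \downarrow{\scriptstyle f}\\
p\Gamma & \xrightarrow{\ b\ } & B.
\end{array}
\tag{4}
$$

**Lemma 2.** *Assume (M1). Then (M2) holds if and only if (4) is a pullback for every extension.*

*Proof.* The canonical map $c_X:M(f_*X)\to(Mf)_*MX$ is the transpose of $M(\mathrm{ev}_X)$. It lies over $MB$, so it is invertible if and only if it is bijective on the fibres over each $b\in MB(\Gamma)$.

The fibre of its domain is $\mathrm{Hom}_B(p\Gamma,f_*X)$. Given an extension (1) of $b$, the fibre of its codomain is

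$$
(\widehat C/MB)\big(y\Gamma,(Mf)_*MX\big)
\cong(\widehat C/MA)\big(y\Gamma',MX\big)
\cong\mathrm{Hom}_A(p\Gamma',X).
$$

Under these identifications, $c_X$ sends $u$ to $\mathrm{ev}_X\circ\langle u\circ p\pi,a\rangle$. This is the map $\theta_X$ of the square (4). Apply Lemma 1. ∎

**Lemma 3.** *For every theory $K$ there is a democratic model $SK$ with $LSK=K$.*

*Proof.* Choose pullbacks as in Lemma 1. Let the objects of $C$ be the finite lists $\Gamma=(f_1,b_1;\dots;f_n,b_n)$, where each $f_i:A_i\to B_i$ is representable and

$$K_0=K,\qquad b_i:K_{i-1}\to B_i,\qquad K_i=K_{i-1}\times_{B_i}A_i .$$

Put $p\Gamma=K_n$, which lies over $K$ by the projections, and put $C(\Delta,\Gamma)=\mathrm{Hom}_K(p\Delta,p\Gamma)$. This defines a small category $C$ and a functor $p:C\to P$. The empty list is terminal, and $p$ sends it to $K$.

Given a representable $f:A\to B$ and $b:p\Gamma\to B$, let $\Gamma'$ be $\Gamma$ with $(f,b)$ appended. Its square (4) is a pullback by construction. Thus arrows $s:\Delta\to\Gamma$ and $x:p\Delta\to A$ with $fx=b\circ ps$ induce a unique arrow $p\Delta\to p\Gamma'$. This arrow lies over $K$ because $s$ does, so it is an arrow of $C$. Hence $\Gamma'$ is an extension of $b$.

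This proves (M1) and shows that every list is contextual. Since extensions are unique up to isomorphism, Lemma 2 gives (M2). ∎

## 5. The universal property of a democratic model

Let $(C,M)=(C,p)$ and $(D,N)=(D,q)$ be models. For a functor $F:C\to D$, a natural family $F_X:MX(\Gamma)\to NX(F\Gamma)$ is the same thing as a natural transformation $\varphi:qF\Rightarrow p$, via $F_X(x)=x\circ\varphi_\Gamma$.

In this notation, a 2-cell $(F,\varphi)\Rightarrow(G,\psi)$ is a natural transformation $\sigma:F\Rightarrow G$ with $\psi\circ q\sigma=\varphi$. For a morphism $(F,\varphi)$, the map $L(F,\varphi)$, viewed in $P$, is the unique $m:q1\to p1$ such that

$$\varphi_1=m\circ q(!_{F1}).\tag{5}$$

**Lemma 4.** *If $M$ is democratic, then $L:\mathbf{Mod}(M,N)\to\mathbf{Th}(LM,LN)$ is an equivalence for every model $N$.*

*Proof.* Fix $m:q1\to p1$ in $P$. The target category is discrete. So we must show that some morphism has image $m$, and that there is exactly one 2-cell from any such morphism to any other.

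Regard each $p\Gamma$ as lying over $p1$ by $p(!_\Gamma)$, and each $q\Delta$ as lying over $p1$ by $m\circ q(!_\Delta)$. Define

$$H:C\to\widehat D,\qquad H\Gamma(\Delta)=\mathrm{Hom}_{p1}(q\Delta,p\Gamma).$$

*Step 1: every presheaf $H\Gamma$ is representable.* If $\Gamma$ is terminal, so is $H\Gamma$, and thus $H\Gamma\cong y1$. For an extension $(\Gamma',\pi,a)$ of $b$ along $f$, the square (4) is a pullback by Lemma 2. Moreover, an arrow $q\Delta\to p\Gamma'$ lies over $p1$ if and only if its composite with $p\pi$ does. Hence

$$H\Gamma'\cong H\Gamma\times_{NB}NA,\tag{6}$$

where $H\Gamma'\to NA$ and $H\Gamma\to NB$ are composition with $a$ and $b$. If $H\Gamma$ is representable, then so is $H\Gamma'$, by (M1) for $N$. Since $M$ is democratic, induction proves Step 1.

Now let $F:C\to D$ be any functor. By Yoneda, transformations $\bar\varphi:yF\Rightarrow H$ correspond to transformations $\varphi:qF\Rightarrow p$ whose components lie over $p1$. This last condition is equivalent to (5), because naturality gives $p(!_\Gamma)\circ\varphi_\Gamma=\varphi_1\circ qF(!_\Gamma)$.

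*Step 2: a pair $(F,\varphi)$ satisfying (5) is a morphism of models if and only if $\bar\varphi$ is invertible.* For terminal $\Gamma$, the map $\bar\varphi_\Gamma$ is invertible if and only if $F\Gamma$ is terminal. For an extension, consider the diagram

$$
\begin{array}{ccccc}
yF\Gamma' & \xrightarrow{\ \bar\varphi_{\Gamma'}\ } & H\Gamma' & \longrightarrow & NA\\
{\scriptstyle yF\pi}\downarrow & & \downarrow{\scriptstyle H\pi} & & \downarrow{\scriptstyle Nf}\\
yF\Gamma & \xrightarrow{\ \bar\varphi_\Gamma\ } & H\Gamma & \longrightarrow & NB.
\end{array}
$$

The horizontal composites are $F_Aa$ and $F_Bb$. So $(F,\varphi)$ preserves this extension exactly when the outer rectangle is a pullback. By (6) and pullback pasting, this holds exactly when the left square is a pullback.

Therefore, when $\bar\varphi_\Gamma$ is invertible, the extension is preserved if and only if $\bar\varphi_{\Gamma'}$ is invertible. The "if" direction of Step 2 follows at once. The "only if" direction follows by induction on contextual objects.

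*Step 3: conclusion.* By Step 1 and full faithfulness of $y$, there are a functor $F:C\to D$ and an isomorphism $\bar\varphi:yF\cong H$. By Step 2, $(F,\varphi)$ is a morphism with image $m$.

Let $(F,\varphi)$ and $(G,\psi)$ be any two morphisms with image $m$. A 2-cell from the first to the second is a natural transformation $\sigma$ with $\bar\psi\circ y\sigma=\bar\varphi$. There is exactly one, because $\bar\psi$ is invertible by Step 2 and $y$ is fully faithful. ∎

## 6. Proof of the theorem

**Part 1.** Take $SK$ from Lemma 3, with the identity of $K$ as unit, and apply Lemma 4.

**Part 2.** The restriction of $L$ to democratic models is surjective on objects by Lemma 3. It is an equivalence on each hom-category by Lemma 4. It is therefore a biequivalence.

**Part 3.** The full subcategory of contextual objects contains $1$ and is closed under extensions. These remain extensions in the subcategory, with the same squares (4). So $M^\heartsuit$ is a democratic model by Lemma 2, and the inclusion $i:M^\heartsuit\to M$ is a morphism with $Li=\mathrm{id}$.

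By Part 2, there is an equivalence $e:SLM\to M^\heartsuit$ with $Le=\mathrm{id}$. The counit $\varepsilon$ also satisfies $L\varepsilon=\mathrm{id}$, so $\varepsilon\cong ie$ by Lemma 4. Thus $\varepsilon$ is an equivalence if and only if $i$ is. If $M$ is democratic, $i$ is the identity. Conversely, if $i$ is an equivalence, every object is isomorphic to a contextual object and so is contextual.

**Part 4.** Here $p$ is the inclusion $I\subseteq T\subseteq P$. The category $I$ contains $1$. It also contains $\Gamma\times_BA$ for each $\Gamma\in I$, each $b:\Gamma\to B$ and each representable $f:A\to B$, since representable arrows are closed under pullback and composition. These pullbacks are extensions in $I$ and remain pullbacks in $P$. So $(I,p)$ is a model by Lemma 2.

This model is democratic, because each $\Gamma\in I$ is an extension of $\mathrm{id}_1$ along $\Gamma\to1$. Its internal language is the terminal object of $P$, that is, the initial theory. By Lemma 4, it is bi-initial. ∎
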